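\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\oX}{\overline{X}}
\newcommand{\uX}{\underline{X}}

\title{On the null sets of the supremum of a L\'evy process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of Chaumont's theorem that the law of the
supremum of a L\'evy process over $[0,t]$ is equivalent to the restriction of
$\int_0^t\p(X_s\in dx)\,ds$ to $[0,\infty)$ when $0$ is regular for both
half-lines. The same proof covers the two irregular cases, in one of which the
original statement needs a correction at the origin. It rests on a stopping
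argument on a finite grid and on a cyclic shift of the path, and uses no local
time, excursion theory or fluctuation identity. The criterion for the supremum
to have a density follows in a few lines.
\end{abstract}

\maketitle

\section{Introduction}

The distribution of the supremum $\oX_t=\sup_{s\le t}X_s$ of a L\'evy process
$X$ governs first passage probabilities, but it can seldom be computed. It is
therefore useful to know at least which sets it charges, and in particular
whether it has a density. Bouleau and Denis \cite{bd} gave sufficient conditions
for a density in terms of the L\'evy measure. The complete answer is the main
theorem of Chaumont \cite[Theorem~1]{ch}: apart from boundary terms which appear
when $0$ is irregular for a half-line, $\oX_t$ charges exactly those subsets of
$[0,\infty)$ in which $X$ spends a positive expected time before $t$.

The proof in \cite{ch} first expresses the law of $\oX_t$ through the entrance
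laws of the excursions of the two reflected processes, by means of the
Wiener--Hopf factorization in time. It then compares these entrance laws with
the law of $X_t$, using Fristedt's formula and an extension of an identity of
Alili and Chaumont \cite{ac}. A second approach to such questions goes through
the stick-breaking description of the convex minorant. Pitman and Uribe Bravo
\cite[Theorem~2]{pu} used it to obtain equivalence with Lebesgue measure when
$0$ is regular for both half-lines and all the $X_t$ have densities. Gonz\'alez
C\'azares and Mijatovi\'c \cite{gm} established that description for all L\'evy
processes without excursion theory, by passing to the limit in the convex
minorants of random walks. Both approaches begin with an exact representation
of the law of $\oX_t$.

The purpose of this note is to prove Chaumont's theorem, in all its cases,
without any such representation. We work only with null sets, and there are two
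ingredients. The first is that translating the expected occupation measure by
$\oX_r$ neither creates nor destroys null sets, up to a margin $r$ in time
(Lemma~\ref{stop}). We see this by stopping $X$ on a finite grid. The argument
is the usual one behind the maximal inequality for supermartingales and the
behavior of excessive functions along paths; compare \cite[Chapter~II]{bg}.
The second is that a cyclic shift brings the supremum of a path close to its
larger endpoint without moving the endpoints (Lemma~\ref{shift}). We borrow
this device from Uribe Bravo \cite{ub}, who used it, following Knight
\cite{kn}, to prove the positivity of killed transition densities. Cyclic
shifts also appear in the treatment of compound Poisson processes in \cite{ch}
and in the short proofs of \cite{cm} for spectrally one-sided processes. The
new point here is that these two remarks suffice for the general theorem. They
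do not give the explicit joint laws of \cite[Section~4]{ch}, which we do not
reprove.

Section~\ref{prelim} fixes the notation and lists the textbook facts we need.
The theorem and the resulting criterion for a density are stated in
Section~\ref{main} and proved in Section~\ref{proofs}.

\section{Preliminaries}\label{prelim}

Let $X$ be a real L\'evy process with c\`adl\`ag paths and $X_0=0$, and let
$\oX$ and $\uX$ be its running supremum and infimum. As in \cite{ch}, we assume
throughout that neither $X$ nor $-X$ is a subordinator and that $X$ is not a
(driftless) compound Poisson process. All sets are Borel, and
$A-x=\{a-x:a\in A\}$. For $t>0$ we write
\[
p_t(A)=\p(X_t\in A),\qquad \mu_t(A)=\int_0^tp_s(A)\,ds,\qquad
U(A)=\int_0^\infty e^{-s}p_s(A)\,ds .
\]
The restrictions of $\mu_t$ and $U$ to $[0,\infty)$ are denoted by $\mu_t^+$
and $U^+$, and the restriction of $p_t$ to $(0,\infty)$ by $p_t^\circ$. Two
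measures are \emph{equivalent} if they have the same null sets.

The point $0$ is \emph{regular} for a half-line if, almost surely, $X$ visits
that half-line at arbitrarily small times. Besides the strong Markov property
and the almost sure continuity of $X$ at each fixed time, we use the following
facts from \cite{be}.
\begin{itemize}
\item[(F1)] By Blumenthal's zero--one law, either $0$ is regular for
$(0,\infty)$ and $\oX_t>0$ a.s.\ for every $t>0$, or it is not and
$\p(\oX_r=0)\to1$ as $r\downarrow0$.
\item[(F2)] By time reversal \cite[Lemma~II.2]{be}, $\oX_t-X_t$ has the law of
$-\uX_t$. Hence either $0$ is regular for $(-\infty,0)$ and $\oX_t>X_t$ a.s.\
for every $t>0$, or it is not and $\p(\oX_r=X_r)\to1$ as $r\downarrow0$.
\item[(F3)] Since $X$ is not compound Poisson, $U$ has no atoms
\cite[Proposition~I.15]{be}. Neither has $\mu_t$, because $\mu_t\le e^tU$.
\item[(F4)] If the jumps of $X$ smaller than $-\varepsilon<0$ have rate
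$c\in(0,\infty)$ and occur at times $\sigma_1<\sigma_2<\cdots$, then
$\e\sum_kH_{\sigma_k}=c\,\e\int_0^\infty H_s\,ds$ for every predictable
$H\ge0$. This is the compensation formula \cite[Section~O.5]{be}.
\end{itemize}
By (F3), $X$ does not remain at $0$ for a positive time, so $0$ is regular for
at least one half-line. Following \cite{ch}, we say that $X$ is of
\emph{type}~1 if $0$ is regular for both $(-\infty,0)$ and $(0,\infty)$, of
\emph{type}~2 if it is regular only for $(0,\infty)$, and of \emph{type}~3 if
it is regular only for $(-\infty,0)$.

\section{Continuity properties of the law of $\oX_t$}\label{main}

\begin{theorem}[Chaumont]\label{thm}
Let $t>0$.
\begin{enumerate}
\item In type $1$, the law of $\oX_t$ is equivalent to $\mu_t^+$.
\item In type $2$, the law of $\oX_t$ is equivalent to $p_t^\circ+\mu_t^+$.
\item In type $3$, the law of $\oX_t$ has an atom at $0$, and on $(0,\infty)$
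it is equivalent to $\mu_t^+$.
\end{enumerate}
\end{theorem}

In \cite{ch}, part (2) is stated with $p_t$ restricted to $[0,\infty)$ instead
of $(0,\infty)$. The two statements coincide when $\p(X_t=0)=0$. When
$\p(X_t=0)>0$, only the one above is true, since $\oX_t>0$ a.s.\ in type~2.
This case does occur: take $t=1$ and $X_s=s-N_s$, where $N$ is a Poisson
process.

The proof also yields the criterion for a density of \cite[Theorem~2]{ch},
which we state without its reformulation in terms of the ladder height process.

\begin{corollary}\label{cor}
If $X$ is of type $1$, the following assertions are equivalent.
\begin{enumerate}
\item $\oX_t$ has a density for every $t>0$.
\item $\oX_t$ has a density for some $t>0$.
\item $U^+$ is absolutely continuous with respect to Lebesgue measure.
\item $U$ is absolutely continuous with respect to Lebesgue measure.
\end{enumerate}
\end{corollary}

As (4) is unchanged when $X$ is replaced by $-X$, these assertions are also
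equivalent to their analogues for $\uX_t$.

\section{Proofs}\label{proofs}

We begin with the two ingredients described in the introduction.

\begin{lemma}\label{stop}
Let $0<r\le v$ and $A\subset\R$.
\begin{enumerate}
\item If $\mu_{r+v}(A)=0$, then $\mu_v(A-\oX_r)=0$ a.s.
\item $\displaystyle\int_r^v\p\bigl(X_s\in A,\ \mu_v(A-\oX_r)=0\bigr)\,ds=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $h_B(x)=\mu_v(B-x)$. By Fatou's lemma, $h_B$ is lower semicontinuous when
$B$ is open. Hence $h_B=v-h_{B^c}$ is upper semicontinuous when $B$ is closed.

Given an open set $O$, let $T_n$ be the first time in the grid
$\{kr2^{-n}:0\le k\le2^n\}$ at which $X$ is in $O$, and let $E_n$ be the event
that there is such a time. The events $E_n$ increase. Their union contains
$\{\oX_r\in O\}$, because the maximum of $X$ over the grid converges to
$\oX_r$. By the Markov property,
\begin{equation}\label{markov}
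\e\bigl(h_B(X_{T_n});E_n\bigr)
=\e\Bigl(\int_{T_n}^{T_n+v}\ind_B(X_s)\,ds\,;E_n\Bigr),
\end{equation}
and on $E_n$ we have $[r,v]\subset[T_n,T_n+v]\subset[0,r+v]$. Let $\delta>0$.

(1) Take $B\supset A$ open and $O=\{h_B>\delta\}$. Then \eqref{markov} gives
$\delta\,\p(E_n)\le\mu_{r+v}(B)$. Since $\{h_A>\delta\}\subset O$, we get
$\delta\,\p(h_A(\oX_r)>\delta)\le\mu_{r+v}(B)$. The right-hand side can be made
arbitrarily small by outer regularity, so $h_A(\oX_r)\le\delta$ a.s., for every
$\delta$.

(2) Take $B\subset A$ compact and $O=\{h_B<\delta\}$. Then \eqref{markov} gives
$\int_r^v\p(X_s\in B,E_n)\,ds\le\delta$. Since $\{h_A=0\}\subset O$, letting
$n\to\infty$ and then $\delta\downarrow0$ shows that the finite measure
\[
B\longmapsto\int_r^v\p\bigl(X_s\in B,\ h_A(\oX_r)=0\bigr)\,ds
\]
vanishes on the compact subsets of $A$. By inner regularity it vanishes on $A$.
\end{proof}

\begin{lemma}\label{shift}
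Let $s,r>0$.
\begin{enumerate}
\item $\p(\oX_s<\varepsilon)>0$ for every $\varepsilon>0$.
\item If $A\subset(0,\infty)$ and $\p(\oX_{s+r}\in A)=0$, then
$\e\bigl(p_s(A-\oX_r);\oX_r>0\bigr)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that, for every set $B$ and every $\varepsilon>0$,
\begin{equation}\label{cyc}
p_s(B)>0\quad\Longrightarrow\quad
\p\bigl(X_s\in B,\ \oX_s<(X_s\vee0)+\varepsilon\bigr)>0 .
\end{equation}
Since $\oX_s$ is a supremum over a fixed countable set of times, there is a
deterministic $u\in[0,s]$ with $\p(X_s\in B,\ \oX_s-X_u<\varepsilon)>0$.
Exchange the parts of the path before and after $u$, that is, set
\[
Y_w=\begin{cases}X_{u+w}-X_u,&0\le w\le s-u,\\
X_s-X_u+X_{w-(s-u)},&s-u\le w\le s.\end{cases}
\]
Then $Y$ has the law of $X$ on $[0,s]$. Moreover $Y_s=X_s$ and
$\overline Y_s\le(X_s\vee0)+\oX_s-X_u$, which proves \eqref{cyc}.

(1) We have $\p(X_s\le0)>0$. Otherwise $\p(X_{s/n}\le0)^n\le\p(X_s\le0)=0$ for
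all $n$, and $X$ would be a subordinator. Now apply \eqref{cyc} with
$B=(-\infty,0]$.

(2) Put $\varphi(x)=\p(\oX_s<X_s+x,\ X_s+x\in A)$. Splitting the path at time
$s$ gives $\e\,\varphi(\oX_r)\le\p(\oX_{s+r}\in A)=0$. So it is enough to show
that $\varphi(x)>0$ whenever $x>0$ and $p_s(A-x)>0$. Choose
$\varepsilon\in(0,x)$ so small that $B=(A\cap(\varepsilon,\infty))-x$ satisfies
$p_s(B)>0$. On $\{X_s\in B\}$ we have $(X_s\vee0)+\varepsilon<X_s+x$, so
\eqref{cyc} gives $\varphi(x)>0$.
\end{proof}

The last lemma says that a null set for $\oX_t$ is null at almost all earlier
times.

\begin{lemma}\label{earlier}
If $\p(\oX_t\in A)=0$, then $\p(\oX_s\in A)=0$ for almost every $s\in(0,t)$.
\end{lemma}

\begin{proof}
For every stopping time $\sigma$,
\begin{equation}\label{below}
\p\bigl(\sigma\le t,\ X_\sigma<\oX_\sigma,\ \oX_\sigma\in A\bigr)=0 .
\end{equation}
Indeed, on this event, the strong Markov property and Lemma~\ref{shift}(1) show
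that with positive conditional probability $X$ stays below $\oX_\sigma$ during
$[\sigma,\sigma+t]$, in which case $\oX_t=\oX_\sigma\in A$. If $0$ is regular
for $(-\infty,0)$, we take $\sigma=s$ and conclude by (F2).

Otherwise $X$ has negative jumps. For if it had none, it would be at $0$ at the
time $\inf\{s:X_s<0\}$, which is finite with positive probability, and the
strong Markov property at that time would make $0$ regular for $(-\infty,0)$.
We may thus choose $\varepsilon$, $c$ and $(\sigma_k)$ as in (F4). Since
$X_{\sigma_k}<\oX_{\sigma_k}=\oX_{\sigma_k-}$, (F4) and \eqref{below} give
\[
c\int_0^t\p(\oX_s\in A)\,ds
=\sum_k\p\bigl(\sigma_k\le t,\ \oX_{\sigma_k-}\in A\bigr)=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
The measures $\mu_t^+$ and $p_t^\circ$ do not charge $0$, by (F3) and by
definition. By (F1), $\p(\oX_t=0)=0$ in types 1 and 2, while in type 3 we have
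$\p(\oX_t=0)\ge\p(\oX_{t/n}=0)^n>0$ for large $n$. It remains to compare the
measures on a set $A\subset(0,\infty)$.

\smallskip
\emph{Suppose that $\mu_t(A)=0$.} Let $r=t/2$ and $W_s=\sup_{s\le u\le s+r}X_u$.
As $W_s$ is the sum of $X_s$ and an independent copy of $\oX_r$,
Lemma~\ref{stop}(1) gives
\[
\e\int_0^r\ind_A(W_s)\,ds=\e\,\mu_r(A-\oX_r)=0 .
\]
Almost surely on $\{\oX_t>X_t\vee0\}$, the supremum $\oX_t$ is attained, as a
value or a left limit, at some time $g\in(0,t)$. Then $W_s=\oX_t$ for all $s$
in the nonempty open interval $(g-r,g)\cap(0,r)$. Hence
$\p(\oX_t\in A,\ \oX_t>X_t)=0$, that is,
\[
\p(\oX_t\in A)=\p(\oX_t=X_t,\ X_t\in A).
\]
In types 1 and 3 this is zero, by (F2). In type 2 it is zero if also
$p_t(A)=0$.

\smallskip
\emph{Conversely, suppose that $\p(\oX_t\in A)=0$.} Let $0<r<t/2$. By
Lemma~\ref{earlier}, we may apply Lemma~\ref{shift}(2) for almost every
$s\in(0,t-r)$. Integrating in $s$, we find that $\mu_{t-r}(A-\oX_r)=0$ a.s.\ on
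$\{\oX_r>0\}$. Lemma~\ref{stop}(2) with $v=t-r$ then yields
\[
\p(X_s\in A,\ \oX_r>0)=0\qquad\text{for almost every }s\in(r,t-r).
\]
For such an $s$, cut $[0,s]$ into $n\ge s/r$ equal intervals. If $X_s\in A$,
then one of the $n$ increments is positive. These increments are exchangeable,
so
\[
p_s(A)\le n\,\p(X_s\in A,\ X_{s/n}>0)\le n\,\p(X_s\in A,\ \oX_r>0)=0 .
\]
Letting $r\downarrow0$ gives $\mu_t(A)=0$.

In type 2 we must also show that $p_t(A)=0$. Here $\oX_r>0$ a.s., so
Lemma~\ref{shift}(2) with $s=t-r$ gives $p_{t-r}(A-\oX_r)=0$ a.s. Therefore
\[
p_t(A)=\e\,p_{t-r}(A-X_r)\le\p(X_r\ne\oX_r),
\]
and this tends to $0$ as $r\downarrow0$, by (F2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Clearly (1) implies (2) and (4) implies (3). Since $\mu_t^+\le e^tU^+$,
Theorem~\ref{thm} shows that (3) implies (1). Now assume that $\oX_t$ has a
density. For $0<r\le t$ we have $\mu_r^+\le\mu_t^+$, so $\oX_r$ has a density
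too, by Theorem~\ref{thm}. If $A\subset\R$ is Lebesgue null and $v\ge r$, then
\[
\e\,\mu_v(A-\oX_r)=\int\p(\oX_r\in A-y)\,\mu_v(dy)=0,
\]
so $\int_r^vp_s(A)\,ds=0$ by Lemma~\ref{stop}(2). Letting $r\downarrow0$ and
$v\to\infty$ gives $U(A)=0$. Thus (2) implies (4).
\end{proof}

\end{document}
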